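\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\def\punct{\refstepcounter{punct}\thepunct. }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Diff{\mathrm{Diff}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\cH{\mathcal H}
\def\cW{\mathcal W}
\def\cD{\mathcal D}
\def\frM{\mathfrak M}
\def\frp{\mathfrak p}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\kappa{\varkappa}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\la{\langle}
\def\ra{\rangle}
\def\ov{\overline}
\def\wt{\widetilde}
\def\sm{\smallskip}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}

\begin{document}

\begin{center}
\bf\Large
On the weak closure of the group of diffeomorphisms of the circle
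and the semigroup of annuli
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
Let $\rho$ be an irreducible unitary highest weight representation of the group
$\Diff$ of diffeomorphisms of the circle, and let $c>0$ be its central charge.
It extends to the Segal--Neretin semigroup $\Gamma$ of annuli, and $\Diff$ lies
in the closure of $\Gamma$. We prove the opposite inclusion. For $c<3/2$, the
operator of any annulus lies in the weak operator closure of
$\C\cdot\rho(\Diff)$. This closure consists precisely of the bounded operators
attached to pairs of univalent functions with disjoint images. For all $c$,
annuli are limits of rescaled diffeomorphisms on smooth vectors. We also find,
for all $c$, the weak closure of $\rho(\Diff)$ without rescaling. It contains no
annulus.}

\vspace{16pt}

{\sf
\noindent 1. Introduction

\noindent 2. Preliminaries. Welding and matrix elements

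\noindent 3. Three closures

\noindent 4. Curves with two necks

\noindent 5. Proofs of Theorems \ref{th:weak}, \ref{th:smooth}

\noindent 6. Proof of Theorem \ref{th:bounded}

\noindent 7. Final remarks}

\section{Introduction}

{\bf\punct Highest weight representations.}
Denote by $\Diff$ the group of smooth orientation preserving diffeomorphisms of
the circle $S^1=\{|z|=1\}$. We fix an irreducible unitary module $L=L(h,c)$ over
the Virasoro algebra with $c>0$. Thus
$$
[L_m,L_n]=(m-n)L_{m+n}+\tfrac c{12}(m^3-m)\delta_{m+n,0},\qquad L_n^*=L_{-n},
$$
and $L$ is generated by a unit vector $v$ such that $L_0v=hv$ and $L_nv=0$ for
$n>0$. Let $\cH$ be the completion of $L$. By Goodman and Wallach \cite{GW}, the
module integrates to a projective unitary representation $\rho$ of $\Diff$ in
$\cH$.

\sm

{\bf\punct The semigroup of annuli.}
Neretin \cite{N-semi}, \cite{N-holom} and Segal \cite{Seg2} introduced the
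semigroup $\Gamma$ of complex annuli with smoothly parametrized boundaries, and
$\rho$ extends to it (see also Henriques, Tener \cite{HT1}, \cite{HT2}). An
element of $\Gamma$ is a standard annulus $t\le|z|\le1$ with two
reparametrizations of the boundary. Up to a scalar, its operator is
\begin{equation}
\rho(\phi_1)\,t^{L_0}\rho(\phi_2),\qquad
\text{where $\phi_1,\phi_2\in\Diff$, $0<t<1$.}
\label{eq:annulus}
\end{equation}
These operators are compact and injective. As $t\to1$, they tend to operators
of the group.

\sm

{\bf\punct The problem of closure.}
The weak closure of a group of unitary operators is a semigroup. For a simple
Lie group one usually gets a single new point, see Howe, Moore \cite{HM}.
Olshanski \cite{Ols} found that infinite-dimensional groups produce large
semigroups, which control their representations. Neretin \cite{N-book} calls
these semigroups {\it mantles}; on the problem of describing them, see also
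\cite{N-poly}. Operators of a projective representation are defined up to
factors, so there are two sets to close, $\T\cdot\rho(G)$ and $\C\cdot\rho(G)$.
Here $\T$ is the group of complex numbers of modulus 1.

For $\Diff$, the role of the mantle is traditionally assigned to $\Gamma$, and
Juriev \cite{Jur} uses this word as a name of $\Gamma$. However, $\Gamma$ was
constructed as a complexification. As far as we know, neither of the two closures
has been described, and it was not known whether an annulus is a limit of
diffeomorphisms. The closest result known to us concerns the unitary part of the
closure: Carpi, Del Vecchio, Iovieno, Tanimoto \cite{CDIT} extended $\rho$ to
Sobolev diffeomorphisms of class $H^s$, $s>3$.

\sm

{\bf\punct Purposes of the paper.}
We show that {\it for $c<3/2$ the sets $\C\cdot\rho(\Diff)$ and
$\C\cdot\rho(\Gamma)$ have the same weak operator closure}, and we describe it.
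This covers the whole discrete series and all representations with $c=1$.

For arbitrary $c$, we show that {\it any annulus is a limit of rescaled
diffeomorphisms on smooth vectors}, and we describe the closure in the topology
of matrix elements. For $c\ge3/2$, we do not know whether annuli are limits in
the weak operator topology itself.

The rescaling cannot be dropped: {\it for any $c$, the weak closure of
$\T\cdot\rho(\Diff)$ consists of multiples of operators of Weil--Petersson
homeomorphisms and, if $h=0$, of certain operators of rank one.}

\sm

{\bf\punct Structure of the paper.}
In Section \ref{s:prelim} we express matrix elements of diffeomorphisms and
annuli in terms of pairs of univalent functions. Section \ref{s:results}
contains the precise statements.

The main construction is in Section \ref{s:necks}. We draw a Jordan curve with
two necks of width $\delta$. Seen from $0$, it looks like the circle $|z|=t$,
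and seen from $\infty$, it looks like the circle $|z|=1$. The normalized
operator of its welding diffeomorphism has norm $\delta^{-c/3+o(1)}$. However,
its compression to energies $\le1/\delta$ remains bounded and tends to
$t^{L_0-h}$.

In Section \ref{s:proofs} we remove the high energies. For nonsmooth vectors we
do this by averaging over the M\"obius group, which gains a factor
$\delta^{1/2}$. In Section \ref{s:bounded} we find the closure of
$\T\cdot\rho(\Diff)$.

\section{Preliminaries. Welding and matrix elements\label{s:prelim}}

The two statements of this section are essentially known, cf. \cite{KY},
\cite{N-holom}, \cite{N-kernel}, \cite{AST}. We prove them since exact exponents
are important below.

\sm

{\bf\punct Known properties of $\rho$.}
Inner products are linear in the first argument. Set $N:=L_0-h$. Denote by
$\cH^s$ the domain of $(1+L_0)^s$, and set $\cH^\infty=\cap\,\cH^s$. For a
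vector field $Y=\sum y_nz^{n+1}\partial_z$ we write
$$
T(Y):=\sum y_nL_n,\qquad Y^\dagger:=\sum\ov y_n\,z^{1-n}\partial_z .
$$
If $Y$ is smooth on $S^1$, then $T(Y)$ acts in $\cH^\infty$, and $T(Y^\dagger)$
is its formal adjoint. If $Y$ is a formal Laurent series with finitely many
negative powers, then $T(Y)$ acts in $L$. We use the following facts.

\sm

1) (See \cite{GW}, \cite{TL}.) The operators $\rho(\phi)$ are bounded in each
$\cH^s$, and
$$
\rho(\phi)T(Y)\rho(\phi)^{-1}=T(\phi_*Y)+\text{scalar}.
$$
For a smooth path $\phi_s$, the unitary operators $\rho(\phi_s)$ can be chosen
so that on $\cH^\infty$
\begin{equation}
\tfrac d{ds}\rho(\phi_s)=\rho(\phi_s)T(Y_s),\qquad
\text{where $Y_s=(\partial_s\phi_s/\partial_z\phi_s)\,\partial_z$.}
\label{eq:path}
\end{equation}

2) (The quantum energy inequality of Fewster and Hollands \cite{FH}, see also
\cite{HT2}.) There is an absolute constant $C_0$ such that for any smooth
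function $\chi>0$ on $S^1$ and any $\xi\in L$,
\begin{equation}
\la T(\chi\, z\partial_z)\xi,\xi\ra\ge
-C_0\,c\,\|\xi\|^2\int_0^{2\pi}\frac{(\partial_\theta\chi)^2}{\chi}\,d\theta .
\label{eq:qei}
\end{equation}

3) (See \cite{FBZ}, Chapters 6, 8.) Write a formal series $f=z+a_2z^2+\dots$ in
the form $\exp\bigl(\sum_{n>0}x_nz^{n+1}\partial_z\bigr)z$ and set
$$
R(f):=\exp\Bigl(\sum\nolimits_{n>0}x_nL_n\Bigr).
$$
This is an invertible operator in $L$. It does not increase the energy, and its
matrix elements are polynomials in the $a_j$. The map $F=qf\mapsto
U(F):=q^NR(f)$ is a representation of the group of formal changes of the
variable, and
\begin{equation}
U(F)T(Y)U(F)^{-1}=T(F_*Y)+c\,\sigma(F,Y),
\label{eq:change}
\end{equation}
where the scalar $\sigma(F,Y)$ does not depend on $h$, $c$. In particular,
\begin{equation}
R(f)\,r^N=r^NR(f_r),\qquad\text{where $f_r(z):=f(rz)/r$.}
\label{eq:dilation}
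\end{equation}

{\bf\punct Pairs of univalent functions.}
Let $D$ be the disk $|z|<1$, and $D^*$ the disk $|z|>1$ on the Riemann sphere.
Let $S$ be the compact space of univalent functions $z+a_2z^2+\dots$ in $D$.
Denote by $\Lambda$ the set of triples
$$
\frp=(f,k,q)\in S\times S\times\C\quad\text{such that}\quad
q\,f(z)\,\ov{k(w)}\ne1\ \text{ for all $z,w\in D$.}
$$
We always write
$$
F(z):=qf(z),\qquad g(z):=1\big/\,\ov{k(1/\ov z)} .
$$
The condition means that $F(D)$ and $g(D^*)$ are disjoint. The area theorem
gives $|q|\le1$, and the Hurwitz theorem shows that $\Lambda$ is compact.

For $\frp\in\Lambda$ we define a sesquilinear form on $L$ by
\begin{equation}
B_\frp(\xi,\eta):=\bigl\la q^NR(f)\xi,\,R(k)\eta\bigr\ra .
\label{eq:B}
\end{equation}
For $q=0$ the operator $q^N$ is the projection $P$ to $\C v$. The form depends
continuously on $\frp$, and $B_\frp(v,v)=1$. We identify a bounded operator $A$
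with the form $\la A\xi,\eta\ra$.

\sm

{\bf\punct Welding.}
Take $\phi_1,\phi_2\in\Diff$ and $0<t\le1$. Attach $D$ to the annulus
$t\le|z|\le1$ by the map $t\phi_2$, and attach $D^*$ by the map $\phi_1^{-1}$.
Uniformizing the resulting sphere, we get embeddings $F$, $g$, $e$ of the two
disks and of the annulus. They are holomorphic inside and smooth up to the
boundary. We normalize them by $F(0)=0$, $g(z)=z+O(1)$ at $\infty$. On $S^1$,
$$
F(z)=e(t\phi_2(z)),\qquad g(z)=e(\phi_1^{-1}(z)).
$$
So we get a point of $\Lambda$, the {\it welding triple}. For $t=1$ the domains
$F(D)$, $g(D^*)$ are the two sides of a smooth Jordan curve, and
$\phi_1\phi_2=g^{-1}\circ F$. Conversely, a smooth Jordan curve separating $0$
and $\infty$ gives a diffeomorphism, and two disjoint curves of this kind give
an element of $\Gamma$.

\begin{lemma}
\label{l:symbol}
Let $A=\rho(\phi_1)t^{L_0}\rho(\phi_2)$ with $0<t\le1$, and let $\frp$ be the
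welding triple. Then $\la Av,v\ra\ne0$ and $A=\la Av,v\ra\,B_\frp$.
\end{lemma}

{\sc Proof.} For $X\in\C[z,z^{-1}]\partial_z$ define an operator on
sesquilinear forms by
$$
(\cD_Xb)(\xi,\eta):=b\bigl(T(F^*X)\xi,\eta\bigr)
-b\bigl(\xi,T(k^*X^\dagger)\eta\bigr).
$$
By \eqref{eq:change}, the form $B_\frp$ is an eigenvector of all $\cD_X$. The
same is true for $A$. Indeed, $e^*X$ is holomorphic in the annulus and smooth up
to its boundary. Using Property 1) and $L_nt^{L_0}=t^nt^{L_0}L_n$, we see that
$AT(F^*X)-T(g^*X)A$ is a multiple of $A$. It remains to note that
$(g^*X)^\dagger=k^*X^\dagger$.

The commutator $[\cD_X,\cD_{X'}]$ differs from $\cD_{[X,X']}$ by a scalar. This
determines the eigenvalue of $\cD_{[X,X']}$ on any common eigenvector. The Lie
algebra $\C[z,z^{-1}]\partial_z$ is perfect, so all common eigenvectors have the
same eigenvalues. Hence $b:=A-\la Av,v\ra B_\frp$ satisfies the same equations,
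and $b(v,v)=0$.

We show that $b(\xi,\eta)=0$ by induction on the sum of the levels of $\xi$ and
$\eta$. Let $n>0$ and $X=z^{1-n}\partial_z$. Then $T(F^*X)$ is $q^{-n}L_{-n}$
plus a combination of $L_m$ with $m>-n$, and $T(k^*X^\dagger)$ lowers the level.
So the equation for $X$ expresses $b(L_{-n}\xi,\eta)$ through values with a
smaller sum of levels. The field $z^{1+n}\partial_z$ does the same for
$b(\xi,L_{-n}\eta)$. Thus $b=0$. Since $A\ne0$, we get $\la Av,v\ra\ne0$.
\hfill$\square$

\sm

{\bf\punct The Grunsky determinant.}
For $f\in S$ write
$$
\ln\frac{f(z)-f(w)}{z-w}=\sum_{m,n\ge0}b_{mn}z^mw^n,\qquad
Z_f:=\bigl(\sqrt{mn}\,b_{mn}\bigr)_{m,n\ge1}.
$$
By the Grunsky inequality, $\|Z_f\|\le1$. Set
$$
\Delta(f):=\det(1-Z_f^*Z_f)\in[0,1].
$$
We understand this as the decreasing limit of the same expressions for the
finite corners of $Z_f$, so $\Delta$ is upper semicontinuous. Also
$\Delta(f_r)\ge\Delta(f)$, and therefore $\Delta(f_r)\to\Delta(f)$ as $r\to1$.
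We have $\Delta(f)=1$ only for linear fractional $f$. We need three known facts.

\sm

--- If $\|Z_f\|\le1-\epsilon$, then $f$ extends to a quasiconformal
homeomorphism of the sphere, whose dilatation is bounded in terms of $\epsilon$,
see \cite{Pom}, Sect.~9.4.

\sm

--- For the welding triple of a diffeomorphism we have the Takhtajan--Teo
identity (\cite{TT}, Chapter 2):
\begin{equation}
-12\pi\ln\Delta(f)=\iint_D\Bigl|\frac{F''}{F'}\Bigr|^2
+\iint_{D^*}\Bigl|\frac{g''}{g'}\Bigr|^2+4\pi\ln|q| .
\label{eq:TT}
\end{equation}

--- For $(h,c)=(0,1)$ we have $|\la\rho(\phi)v,v\ra|=\Delta(f)^{1/4}$. Here $v$
is the vacuum of the bosonic Fock space, and $R(f)^*v$ is the Gaussian vector
determined by the Grunsky matrix; its norm is $\Delta(f)^{-1/4}$. See
\cite{Seg1}, \cite{N-kernel}, \cite{TT}, \cite{AST}.

\begin{proposition}
\label{pr:norm}
Let $\frp=(f,k,q)$ be the welding triple of $\phi\in\Diff$. Then
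$$
|\la\rho(\phi)v,v\ra|=\|B_\frp\|^{-1}=\kappa(\frp),\qquad
\text{where $\kappa(\frp):=|q|^h\Delta(f)^{c/4}$.}
$$
\end{proposition}

{\sc Proof.} Join $\phi$ with the identity by a smooth path $\phi_s$. By
\eqref{eq:path} and Lemma \ref{l:symbol}, the logarithmic derivative of
$\la\rho(\phi_s)v,v\ra$ is $B_{\frp_s}(T(Y_s)v,v)$. Applying \eqref{eq:change}
to each Fourier mode of $Y_s$, we write it as
$$
\frac h{2\pi i}\oint_{F_s(S^1)}\bigl((F_s)_*Y_s\bigr)(w)\,\frac{dw}{w^2}
+c\,\alpha_s,
$$
where $\alpha_s$ does not depend on $h$, $c$. Differentiating
$F_s=g_s\circ\phi_s$, we get
$$
(F_s)_*Y_s=(\partial_sF_s)\circ F_s^{-1}-(\partial_sg_s)\circ g_s^{-1}.
$$
The first term is holomorphic inside the curve and equals
$(\partial_s\ln q_s)\,w+O(w^2)$ at $0$. The second is holomorphic and bounded
outside. So the coefficient of $h$ is $\partial_s\ln q_s$. Hence
$|\la\rho(\phi)v,v\ra|=|q|^he^{c\alpha}$ with $\alpha$ independent of $h$, $c$.
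The case $(h,c)=(0,1)$ gives $e^\alpha=\Delta(f)^{1/4}$.
\hfill$\square$

\sm

The triple of $\phi^{-1}$ is $(k,f,\ov q)$. So for a diffeomorphism we have
$\Delta(k)=\Delta(f)$.

\section{Three closures\label{s:results}}

{\bf\punct The weak operator closure.}

\begin{theorem}
\label{th:weak}
Let $c<3/2$. Then the following sets coincide:

\sm

{\rm a)} the closure of $\C\cdot\rho(\Diff)$ in the weak operator topology;

\sm

{\rm b)} the closure of $\C\cdot\rho(\Gamma)$ in the weak operator topology;

\sm

{\rm c)} the set of all bounded forms $\lambda B_\frp$, where $\lambda\in\C$,
$\frp\in\Lambda$.
\end{theorem}

{\bf\punct The closure on smooth vectors.}

\begin{theorem}
\label{th:smooth}
Let $c>0$ be arbitrary.

\sm

{\rm a)} For any operator $A$ of the form \eqref{eq:annulus} there are sequences
$\phi_j\in\Diff$, $\lambda_j\in\C$ such that for all $s>c/3$
$$
\bigl\|(1+L_0)^{-s}\bigl(\lambda_j\rho(\phi_j)-A\bigr)(1+L_0)^{-s}\bigr\|\to0 .
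$$

{\rm b)} In the topology of pointwise convergence of forms on $L$, the closure
of $\C\cdot\rho(\Diff)$ is the set of all $\lambda B_\frp$, where
$\lambda\in\C$, $\frp\in\Lambda$.
\end{theorem}

{\bf\punct The closure without rescaling.}
Denote by $\cW\subset\Lambda$ the set of triples such that $q\ne0$, the domains
$F(D)$ and $g(D^*)$ are the two sides of a quasicircle, and $\Delta(f)>0$. The
corresponding maps $g^{-1}\circ F$ are the {\it Weil--Petersson homeomorphisms}
of the circle, see \cite{TT}. For $\frp\in\cW$ we set
$$
\rho(\frp):=\kappa(\frp)B_\frp .
$$
For a diffeomorphism this is $\rho(\phi)$ up to a factor from $\T$.

\begin{theorem}
\label{th:bounded}
Let $c>0$ be arbitrary. The operators $\rho(\frp)$, $\frp\in\cW$, are unitary.
The weak operator closure $\frM$ of $\T\cdot\rho(\Diff)$ consists of:

\sm

--- the operators $\lambda\rho(\frp)$, where $|\lambda|\le1$, $\frp\in\cW$;

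\sm

--- for $h=0$ only, the operators $\lambda\rho(\frp')^*P\rho(\frp)$, where
$|\lambda|\le1$ and $\frp,\frp'\in\cW$.
\end{theorem}

\begin{corollary}
An operator \eqref{eq:annulus} is not a weak limit of a sequence, or of a
bounded net, from $\C\cdot\rho(\Diff)$.
\end{corollary}

Indeed, a weakly convergent sequence is bounded, and $\C\cdot\frM$ contains no
compact operators of infinite rank. So Theorem \ref{th:weak} necessarily
involves unbounded nets.

\section{Curves with two necks\label{s:necks}}

In this section $t\in(0,1)$ is fixed and $\delta\to0$. The letter $C$ denotes
constants that do not depend on $\delta$.

\sm

{\bf\punct The curves.}
Set $p_+=t$, $p_-=-1$. Join these points by a smooth simple arc that passes
through the upper half of the open annulus $t<|z|<1$. We require that near each
endpoint the arc is a straight segment leaving this endpoint in the direction
$e^{i\pi/6}$. Together with its mirror image, the arc divides the annulus into
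two simply connected crescents. Let $V_-$ be the one adjacent to the circle
$|z|=t$, and $V_+$ the one adjacent to $|z|=1$.

At each point $p_\pm$ four sectors meet. There is a {\it flat} sector of angle
$\pi$, two {\it lateral} sectors of angle $\pi/3$, and a {\it middle} sector of
angle $\pi/3$. They belong to the following domains:
$$
\begin{array}{c|ccc}
&\text{flat}&\text{lateral}&\text{middle}\\ \hline
p_+&tD&V_-&V_+\\
p_-&D^*&V_+&V_-
\end{array}
$$
Each sector is straightened by a linear fractional map.

Now we round off the tips of the four lateral sectors inside the disks
$|z-p_\pm|<\delta$. For this we use one fixed smooth pattern, scaled by $\delta$
in the straightening coordinate. The two circles and the two arcs become a single
smooth Jordan curve $\gamma_\delta$. Its interior $\Omega_+$ consists of $tD$ and
of the rounded crescent $V_+$, joined by a neck at $p_+$. Its exterior
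$\Omega_-$ consists of $D^*$ and of the rounded crescent $V_-$, joined by a neck
at $p_-$.

Set $\ell(z):=\delta+\min|z-p_\pm|$. By construction, there is $\epsilon_0>0$
with the following property. For any $z\in\gamma_\delta$, the part of the curve
within the distance $\epsilon_0\ell(z)$ from $z$ is one arc. After magnification
by $1/\ell(z)$, it is a graph whose derivatives are bounded uniformly in $z$ and
$\delta$.

Let $\Phi_+:\Omega_+\to D$ and $\Phi_-:\Omega_-\to D^*$ be the conformal maps
that fix the {\it base points} $0$ and $\infty$, respectively, and have positive
derivatives there. We get a diffeomorphism
$$
\phi_\delta:=\Phi_-\circ\Phi_+^{-1}\in\Diff .
$$
Let $(f_\delta,k_\delta,q_\delta)$ be its welding triple, and let $B_\delta$ be
the operator \eqref{eq:B}. It is a multiple of $\rho(\phi_\delta)$. Denote by
$\Pi_\delta$ the spectral projection of $L_0$ to $[0,1/\delta]$.

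\begin{proposition}
\label{pr:main}
{\rm a)} $\|B_\delta\|=\delta^{-c/3+o(1)}$.

\sm

{\rm b)} The operators $\Pi_\delta B_\delta\Pi_\delta$ are uniformly bounded and
converge weakly to $t^N$.
\end{proposition}

The proof occupies the remaining part of the section.

\sm

{\bf\punct The view from the base points.}

\begin{lemma}
\label{l:dipole}
We have $q_\delta=t+O(\delta^2)$. There is $C_1$ such that $f_\delta$ extends
holomorphically to the region $|w|<2$, $|w-1|>C_1\delta$, and in this region
$$
|f_\delta(w)-w|\le C\delta^2/|w-1| .
$$
The same holds for $k_\delta$ with $w+1$ in place of $w-1$.
\end{lemma}

{\sc Proof.} Restrict $\Phi_+$ to $tD$ and reflect it in the circle $|z|=t$. We
get a univalent function $\wt\Phi$ in the domain $|z-t|>\delta$, with a pole at
$\infty$. By the area theorem,
$$
\wt\Phi(z)=\beta\Bigl(z+\alpha+\sum_{j\ge1}\frac{b_j\,\delta^{j+1}}{(z-t)^j}\Bigr),
\qquad|b_j|\le1 .
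$$
The conditions $\wt\Phi(0)=0$, $|\wt\Phi(-t)|=1$, $\wt\Phi'(0)>0$ give
$\alpha=O(\delta^2)$ and $\beta=1/t+O(\delta^2)$. Therefore
$$
t\,\wt\Phi(z)=z+O\bigl(\delta^2/|z-t|\bigr)\qquad
\text{for $2\delta\le|z-t|\le5$.}
$$
Let $|w|<2$ and $|w-1|>C_1\delta$ with large $C_1$. We apply the Rouch\'e
theorem in the disk $|z-tw|\le t|w-1|/2$ and get
$$
\wt\Phi^{-1}(w)=tw+O\bigl(\delta^2/|w-1|\bigr).
$$
For $|w|<1$ this point lies in $tD$, so it is $\Phi_+^{-1}(w)$. In particular,
$(\Phi_+^{-1})'(0)=t+O(\delta^2)$. Dividing by this number, we get the statement
about $f_\delta$. The same argument applies to $1/\,\ov{\Phi_-(1/\ov z)}$ in $D$.
It gives the statement about $k_\delta$ and $\Phi_-'(\infty)=1+O(\delta^2)$.
Finally, $q_\delta=(\Phi_+^{-1})'(0)\,\Phi_-'(\infty)$.
\hfill$\square$

\sm

{\bf\punct Proof of Proposition \ref{pr:main}.a.}
Let $\Phi$ be one of the maps $\Phi_\pm$, and let $\Omega$ be its domain.

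\begin{lemma}
\label{l:rough}
In $\Omega$ we have $|\Phi''/\Phi'|\le C/\ell(z)$ for $|z|\le2$, and
$|\Phi''/\Phi'|\le C|z|^{-3}$ for $|z|\ge2$.
\end{lemma}

{\sc Proof.} The second estimate follows from the area theorem in $D^*$.

Near the curve, consider the Green function $G=\bigl|\ln|\Phi|\bigr|$. It is
positive, harmonic, and vanishes on $\gamma_\delta$. It is uniformly bounded for
$t/2\le|z|\le2$, since $\Omega_+\subset D$ and $\Omega_-\subset tD^*$. Take
$z_0\in\gamma_\delta$ and magnify its neighborhood by $1/\ell(z_0)$. Let
$z_1\in\Omega$ be the point on the normal at a small fixed magnified distance
from $z_0$. The boundary Harnack inequality, the Schauder estimates, and the Hopf
lemma give
$$
C^{-1}G(z_1)\le\ell(z_0)\,|\nabla G|\le CG(z_1),\qquad
\ell(z_0)^2\,|\nabla^2G|\le CG(z_1)
$$
for $|z-z_0|\le\epsilon_1\ell(z_0)$, with $C$ and $\epsilon_1>0$ uniform in
$z_0$, $\delta$. Since
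$$
\Phi'/\Phi=\mp2\,\partial_zG,\qquad
\Phi''/\Phi'=\Phi'/\Phi+\partial_z^2G/\partial_zG,
$$
we get the first estimate at such points. At all other points the distance $d$
to the curve is at least $\ell(z)/C$, and we use the Bieberbach inequality
$|\Phi''/\Phi'|\le4/d$.
\hfill$\square$

\begin{lemma}
\label{l:sector}
Consider a sector of $\Omega$ with vertex $p=p_\pm$ and angle $\pi/a$. Let $z$
lie in this sector, $|z-p|\to0$, and $|z-p|/\delta\to\infty$. Then
$$
(z-p)\,\frac{\Phi''(z)}{\Phi'(z)}\to
\begin{cases}
a-1&\text{for a flat or a lateral sector,}\\
-a-1&\text{for a middle sector.}
\end{cases}
$$
\end{lemma}

{\sc Proof.} Let $\mu$ be a linear fractional map with $\mu(p)=0$ that sends the
sector, near its vertex, to $0<\arg\mu<\pi/a$. Set $\zeta=\mu(z)^a$ and write
$\Phi(z)=\Theta(\zeta)$. By reflection, $\Theta$ extends to a univalent
holomorphic function in an annulus $C\delta^a<|\zeta|<1/C$. We have
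$$
(z-p)\,\frac{\Phi''}{\Phi'}
=a-1+o(1)+(a+o(1))\,\frac{\zeta\,\Theta''(\zeta)}{\Theta'(\zeta)} .
$$
Along any sequence of points as in the statement, the functions
$$
x\mapsto\frac{\Theta(\zeta x)-\Theta(\zeta)}{\zeta\,\Theta'(\zeta)}
$$
are univalent in annuli exhausting $\C\setminus0$. By the Koebe distortion
theorem they form a normal family. A limit function is univalent in
$\C\setminus0$ and is normalized at $1$, so it is $x-1$ or $1-1/x$.
Accordingly, $\zeta\Theta''/\Theta'$ tends to $0$ or to $-2$.

These two cases differ by the orientation of the image of a circle
$|\zeta|=\mathrm{const}$. This image is a Jordan curve that crosses the unit
circle and is symmetric with respect to it. So $0$ and $\infty$ lie on the same
side of this curve. The upper half of our circle is a crosscut of $\Omega$.
Hence the image is positively oriented if and only if the base point lies on the
side of the crosscut opposite to the vertex. This holds for flat and lateral
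sectors. In a middle sector the way to the base point goes through the neck, so
the orientation is negative.
\hfill$\square$

\sm

After a change of variables, the two integrals in \eqref{eq:TT} become
$\iint_{\Omega_\pm}|\Phi_\pm''/\Phi_\pm'|^2$. Fix a large $M$. By Lemma
\ref{l:rough}, the complement of the zones $M\delta\le|z-p_\pm|\le1/M$
contributes $O(1)$. Inside these zones we apply Lemma \ref{l:sector}, and then we
let $M\to\infty$. Each of the domains $\Omega_\pm$ has one flat, two lateral, and
one middle sector. Thus
$$
\iint_{\Omega_\pm}\Bigl|\frac{\Phi_\pm''}{\Phi_\pm'}\Bigr|^2
=\Bigl(\pi\cdot0+2\cdot\frac\pi3\cdot2^2+\frac\pi3\cdot4^2+o(1)\Bigr)\ln\frac1\delta
=\bigl(8\pi+o(1)\bigr)\ln\frac1\delta .
$$
Since $q_\delta\to t$, formula \eqref{eq:TT} gives
$\Delta(f_\delta)=\delta^{4/3+o(1)}$. It remains to apply Proposition
\ref{pr:norm}.
\hfill$\square$

\sm

{\sc Remark.} Logarithmic contributions of corners to the Grunsky determinant
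were studied by Johansson and Viklund \cite{JV}.
\hfill$\boxtimes$

\sm

{\bf\punct Proof of Proposition \ref{pr:main}.b.}
We estimate a norm by integrating \eqref{eq:qei} along a path. This method is
due to Henriques and Tener \cite{HT2}.

\begin{lemma}
\label{l:low}
There is a constant $M$ such that $R(f_\delta)e^{-M\delta L_0}$ and
$R(k_\delta)e^{-M\delta L_0}$ are bounded uniformly for small $\delta$.
\end{lemma}

{\sc Proof.} We consider $f_\delta$; the second case is the same. Set
$$
\tau=M\delta,\qquad r=e^{-\tau},\qquad u(z)=f_\delta(rz)/r-z,\qquad
d(z)=\tau+|1-z| .
$$
For $|z|\le1$ the number $|1-rz|$ is comparable with $d(z)$. If $M$ is large,
Lemma \ref{l:dipole} and the Cauchy estimates give
$$
|u^{(j)}(z)|\le C\delta^2/d(z)^{j+1}\qquad\text{for $|z|\le1$, $j=0,1,2$.}
$$
In this proof, $C$ does not depend on $M$. In particular, $|u'|\le C/M^2\le1/2$.

For $0\le s\le1$ set $E_s:=e^{-\tau sL_0}R(z+su)$. Then $E_0=1$, and by
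\eqref{eq:dilation} we have $E_1=R(f_\delta)e^{-\tau L_0}$. The operator $E_s$
corresponds to the change of variable $e^{-\tau s}(z+su)$. Therefore
$\frac d{ds}E_s=E_sT(Y_s)$, where
$$
Y_s=\frac{u-\tau(z+su)}{1+su'}\,\partial_z=(-\tau+\omega_s)\,z\partial_z,\qquad
\omega_s=\frac{(1-\tau s)u+\tau szu'}{z(1+su')} .
$$
The function $\omega_s$ is holomorphic in the closed disk. On $S^1$,
$$
|\omega_s|\le C\delta^2/d\le C\tau/M^2,\qquad|\omega_s'|\le C\delta^2/d^2 .
$$
Let $\chi_s:=\tau-\Re\omega_s$. For large $M$ we get
$$
\chi_s\ge\frac\tau2,\qquad
\int_0^{2\pi}\frac{(\partial_\theta\chi_s)^2}{\chi_s}\,d\theta
\le\frac{C\delta^4}{\tau^4}\le1 .
$$
By \eqref{eq:qei}, for all $\xi\in L$,
$$
\Re\la T(Y_s)\xi,\xi\ra=-\la T(\chi_s z\partial_z)\xi,\xi\ra\le C_0c\,\|\xi\|^2 .
$$
The operators $E_s$ and $T(Y_s)$ preserve the finite-dimensional subspace of
vectors of level $\le n$. In this subspace the Gronwall inequality gives
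$\|E_1\|\le e^{C_0c}$. The bound does not depend on $n$.
\hfill$\square$

\sm

By the lemma, $R(f_\delta)\Pi_\delta$ and $R(k_\delta)\Pi_\delta$ are uniformly
bounded. Since $|q_\delta|\le1$, formula \eqref{eq:B} shows that
$\Pi_\delta B_\delta\Pi_\delta$ is uniformly bounded. By Lemma \ref{l:dipole},
our triples converge to $(z,z,t)$. So $B_\delta(\xi,\eta)\to\la t^N\xi,\eta\ra$
for $\xi$, $\eta$ in the dense subspace $L$. This implies the weak convergence.
\hfill$\square$

\section{Proofs of Theorems \ref{th:weak}, \ref{th:smooth}\label{s:proofs}}

We must control the remainder
\begin{equation}
Q_\delta:=B_\delta-\Pi_\delta B_\delta\Pi_\delta
=(1-\Pi_\delta)B_\delta+\Pi_\delta B_\delta(1-\Pi_\delta).
\label{eq:Q}
\end{equation}

{\bf\punct Proof of Theorem \ref{th:smooth}.}
{\sc Statement a).} The operator $J=(1+L_0)^{-s}$ is compact. So Proposition
\ref{pr:main}.b implies $\|J(\Pi_\delta B_\delta\Pi_\delta-t^N)J\|\to0$. Next,
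$$
\|JQ_\delta J\|\le2\delta^s\|B_\delta\|=\delta^{\,s-c/3+o(1)}\to0 .
$$
This proves the statement for $A=t^{L_0}$. For the general case we multiply by
$\rho(\phi_1)$ and $\rho(\phi_2)$. These operators and their inverses are bounded
in $\cH^s$.

\sm

{\sc Statement b).} The set $\{\lambda B_\frp\}$ is closed, because $\lambda$ is
the value of the form at $(v,v)$ and $\Lambda$ is compact. By Lemma
\ref{l:symbol}, it contains $\C\cdot\rho(\Diff)$.

By a), it remains to show that welding triples of annuli are dense in $\Lambda$.
If $q\ne0$ and $r<1$, then $(f_r,k_r,r^2q)$ determines two disjoint analytic
curves. So it is the triple of an annulus, and it tends to $(f,k,q)$ as $r\to1$.
If $q=0$, we take $(f_r,k_r,q')$ with small $q'\ne0$.
\hfill$\square$

\sm

{\bf\punct Averaging over the M\"obius group.}
A set of vectors whose norms tend to infinity can have $0$ as a weak limit point,
provided that the vectors are spread over sufficiently many directions. This
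observation goes back to von Neumann, see Kadets \cite{Kad}. We produce such
directions by M\"obius transformations.

The operators $L_0$, $L_{\pm1}$ generate a unitary representation of the
universal covering of the M\"obius group of the circle. We denote it by $\rho$ as
well. Let $dm$ be the Haar measure.

\begin{lemma}
\label{l:average}
There is a compact neighborhood $W_0$ of the unit such that for all
$\xi,x\in\cH$ with $\Pi_\delta x=0$,
$$
\int_{W_0}|\la\rho(m)\xi,x\ra|^2\,dm\le C\delta\,\|\xi\|^2\|x\|^2 .
$$
\end{lemma}

{\sc Proof.} The operators $K_\pm:=L_0\pm\frac12(L_1+L_{-1})$ are nonnegative.
They generate the parabolic subgroups that fix the points $\mp1$. Let $K$ be one
of them. Let $a_s$ be the hyperbolic subgroup fixing $1$ and $-1$, parametrized
so that $\rho(a_s)K\rho(a_s)^{-1}=e^sK$. We claim that for $y\in L$
\begin{equation}
\iint_{\R^2}\bigl|\la e^{ibK}\rho(a_s)\xi,Ky\ra\bigr|^2\,db\,ds
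\le2\pi\|\xi\|^2\la Ky,y\ra .
\label{eq:affine}
\end{equation}
This is a form of the orthogonality relations for the affine group, see
\cite{DM}. Indeed, we can pass to $(\ker K)^\bot$. By the Stone--von Neumann
theorem, this is a space of vector-valued $L^2$-functions of $p>0$. In this model
$K$ is the multiplication by $p$, and $\rho(a_s)\xi(p)=e^{s/2}\xi(e^sp)$. By the
Plancherel formula in $b$, the left-hand side of \eqref{eq:affine} is at most
$$
2\pi\int_0^\infty p^2\|y(p)\|^2\int_\R e^s\|\xi(e^sp)\|^2\,ds\,dp
=2\pi\|\xi\|^2\int_0^\infty p\,\|y(p)\|^2\,dp .
$$

Near the unit, we can write $\rho(m)=e^{ibK}\rho(a_s)e^{i\theta L_0}$, and $dm$
is comparable with $db\,ds\,d\theta$. We apply \eqref{eq:affine} to the vectors
$e^{i\theta L_0}\xi$ and obtain
$$
\int_{W_0}|\la\rho(m)\xi,K_\pm y\ra|^2\,dm\le C\|\xi\|^2\la K_\pm y,y\ra .
$$
Since $K_++K_-=2L_0$, the same inequality holds with $L_0$ in place of $K_\pm$.
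By continuity, we can assume $x\in L$. Then $x=L_0y$ with $y\in L$ and
$\la L_0y,y\ra\le\delta\|x\|^2$.
\hfill$\square$

\sm

{\bf\punct Proof of Theorem \ref{th:weak}.}
First we show that $t^N$ lies in the set a). Fix unit vectors
$\xi_1,\dots,\xi_n$, $\eta_1,\dots,\eta_n\in\cH$ and $\epsilon>0$. Choose a
compact neighborhood $W\subset W_0$ of the unit such that for all $i$ and all
$m,m'\in W$,
$$
\bigl|\la t^N\rho(m)\xi_i,\rho(m')\eta_i\ra-\la t^N\xi_i,\eta_i\ra\bigr|<\epsilon .
$$
Weak convergence of a bounded family is uniform on compact sets of vectors. So,
by Proposition \ref{pr:main}.b, for small $\delta$ and all $m,m'\in W$,
$$
\bigl|\la(\Pi_\delta B_\delta\Pi_\delta-t^N)\rho(m)\xi_i,\rho(m')\eta_i\ra\bigr|
<\epsilon .
$$
By \eqref{eq:Q}, the number $\la Q_\delta\rho(m)\xi_i,\rho(m')\eta_i\ra$ equals
$$
\bigl\la(1-\Pi_\delta)B_\delta\rho(m)\xi_i,\ \rho(m')\eta_i\bigr\ra
+\bigl\la\rho(m)\xi_i,\ (1-\Pi_\delta)B_\delta^*\Pi_\delta\rho(m')\eta_i\bigr\ra .
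$$
We apply Lemma \ref{l:average} to the first summand in the variable $m'$, and to
the second in the variable $m$. This gives
$$
\sum_{i=1}^n\iint_{W\times W}
\bigl|\la Q_\delta\rho(m)\xi_i,\rho(m')\eta_i\ra\bigr|^2\,dm\,dm'
\le Cn\,\delta\,\|B_\delta\|^2=\delta^{\,1-2c/3+o(1)} .
$$
For $c<3/2$ the right-hand side tends to $0$, while $W$ is fixed. So for small
$\delta$ there are $m,m'\in W$ at which all $n$ integrands are less than
$\epsilon^2$. The operator
$$
X:=\rho(m')^{-1}B_\delta\,\rho(m)\ \in\ \C\cdot\rho(\Diff)
$$
satisfies $|\la(X-t^N)\xi_i,\eta_i\ra|<3\epsilon$ for all $i$. Thus $t^N$ lies in
the set a). This set is invariant under left and right multiplications by
$\rho(\phi)$. Hence b) is contained in a).

By Theorem \ref{th:smooth}.b, the set a) is contained in c).

Finally, let $B_\frp$ be bounded. It is the strong limit, as $r\to1$, of the
operators $r^NB_\frp r^N$. By \eqref{eq:dilation}, they correspond to the triples
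$(f_r,k_r,r^2q)$. For $q\ne0$ these are triples of annuli. For $q=0$ we apply
Lemma \ref{l:symbol} to the smooth curves $f_r(S^1)$, $k_r(S^1)$. We see that
$r^NB_\frp r^N$ is a multiple of an operator $\rho(\phi_1)P\rho(\phi_2)$, and
$P=\lim_{t\to0}t^N$. So c) is contained in b).
\hfill$\square$

\section{Proof of Theorem \ref{th:bounded}\label{s:bounded}}

The set $\frM$ is compact and metrizable. It is closed under adjoints, and also
under products, since multiplication is separately weakly continuous.

\sm

{\bf\punct The operators $\rho(\frp)$ lie in $\frM$.\label{ss:in}}
Let $\frp=(f,k,q)\in\cW$ and $r<1$. Consider the map $F(rz)$ and the conformal
map of $D^*$ onto the exterior of $F(rS^1)$ that fixes $\infty$ and has positive
derivative there. After normalization we get the triple $\frp_r$ of a
diffeomorphism, with the first component $f_r$. By the Carath\'eodory kernel
theorem, $\frp_r\to\frp$ as $r\to1$. Also $\Delta(f_r)\to\Delta(f)$. So the
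unitary operators $\rho(\frp_r)$ converge to $\rho(\frp)$ as forms, and hence
weakly. Thus $\rho(\frp)\in\frM$.

By \eqref{eq:dilation}, $r^NB_\frp^*v=B_{\frp_r}^*v$. The norm of this vector is
$1/\kappa(\frp_r)$. Passing to the limit, we get
\begin{equation}
\|\rho(\frp)^*v\|=1 .
\label{eq:unit}
\end{equation}

{\bf\punct There are no other limits.\label{ss:only}}
Let $A\ne0$ be a weak limit of operators $\lambda_j\kappa(\frp_j)B_{\frp_j}$,
where $|\lambda_j|=1$ and $\frp_j$ are triples of diffeomorphisms. Passing to a
subsequence, we can assume that $\frp_j\to\frp=(f,k,q)$, $\lambda_j\to\lambda$,
and $\kappa(\frp_j)\to\kappa_0$. Then $A=\lambda\kappa_0B_\frp$, so $\kappa_0>0$.
Therefore the numbers $\Delta(f_j)=\Delta(k_j)$ are bounded away from $0$. By the
upper semicontinuity, $\Delta(f)>0$, $\Delta(k)>0$, and
$\kappa_0\le\kappa(\frp)$.

\sm

1) {\it The case $q\ne0$.} We have $\|Z_{f_j}\|^2\le1-\Delta(f_j)$. So the maps
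$F_j$ extend to uniformly quasiconformal homeomorphisms $\wt F_j$ of the sphere.
A subsequence converges uniformly to a quasiconformal extension $\wt F$ of $F$.
Since $g_j(D^*)=\wt F_j(D^*)$, the kernel theorem gives $g(D^*)=\wt F(D^*)$.
Thus $\frp\in\cW$, and $A=\lambda'\rho(\frp)$ with $|\lambda'|\le1$.

\sm

2) {\it The case $q=0$.} Since $\kappa_0>0$, we have $h=0$ and $L_{-1}v=0$. Also,
$$
\la A\xi,\eta\ra=\lambda\kappa_0\,\la R(f)\xi,v\ra\,\la v,R(k)\eta\ra .
$$
Replacing $f$ by $f/(1-af)$, we multiply $R(f)$ by $e^{aL_1}$ on the left. This
changes neither $\la R(f)\xi,v\ra$ nor $Z_f$. Since $f(D)$ is a quasidisk, we can
make it bounded in this way. Then $f$ is the first component of a triple
$\frp_1\in\cW$. In the same way, $k$ gives a triple $\frp_2\in\cW$. So $A$ is a
multiple of $\rho(\frp_2)^*P\rho(\frp_1)$.

\sm

{\bf\punct Unitarity.}
Let $A=\rho(\frp)$, where $\frp\in\cW$. By \eqref{eq:B}, it has infinite rank.
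So $AA^*$ is an element of $\frM$ of infinite rank. By Subsect. \ref{ss:only},
$AA^*=\lambda\rho(\frp')$, where $|\lambda|\le1$ and $\frp'=(f',k',q')\in\cW$. By
\eqref{eq:unit},
$$
1=\la AA^*v,v\ra=\lambda\,|q'|^h\Delta(f')^{c/4}.
$$
Hence $\lambda=1$ and $\Delta(f')=1$. So the curve of $\frp'$ is a circle, and
$\rho(\frp')$ is the operator of a M\"obius transformation. Thus $AA^*$ is
positive and unitary, i.e., $AA^*=1$.

In particular, all operators $\rho(\frp)$ are surjective. The operator $A^*A$ is
a projection of infinite rank lying in $\frM$. So it is a multiple of a
surjective operator, and $A^*A=1$. Now the bound $\|A\|\le1$ on $\frM$ shows that
the scalar factor in case 2) above has modulus $\le1$.

\sm

{\bf\punct Scalars and the projection $P$.}
We shrink a perturbation by M\"obius transformations, as in \cite{N-sph}. Take a
smooth Jordan curve $\gamma$ that differs from $S^1$ only in a small neighborhood
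of the point $1$ and is not a circle. Let $\Delta<1$ be its Grunsky determinant.
Let $m_j$ be the powers of a hyperbolic automorphism of $D$ with the attracting
point $1$ and the repelling point $-1$.

The curves $m_j\gamma$ differ from $S^1$ in shrinking neighborhoods of $1$. So
their triples, normalized by $q>0$, converge to $(z,z,1)$. The corresponding
diffeomorphisms differ from one another by M\"obius factors on both sides. The
highest vector of $L(0,1)$ is M\"obius invariant, so by Proposition \ref{pr:norm}
all these curves have the same determinant $\Delta$. Thus
$\Delta^{c/4}\cdot1\in\frM$. By \eqref{eq:TT}, we can make $\Delta$ arbitrarily
close to $1$. Since $\frM$ is a closed semigroup containing $\T$, it contains all
scalars of modulus $\le1$.

Finally, let $h=0$ and $0<b<1$. The triple of the map $(z+b)/(1+bz)$ has linear
fractional $f$, $k$, and $q=1-b^2$. As $b\to1$, its operator tends weakly to $P$.
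Taking products and using Subsect. \ref{ss:in}, we obtain all the operators listed
in the theorem.
\hfill$\square$

\section{Final remarks}

{\bf\punct Large central charges.}
The diffeomorphisms $\phi_\delta$ do not depend on $h$, $c$. The restriction
$c<3/2$ arises at a single place, where we compare the norm $\delta^{-c/3}$ with
the gain $\delta^{1/2}$ from Lemma \ref{l:average}. We do not claim that this
bound is sharp. For $c\ge3/2$, our results show that the weak operator closure of
$\C\cdot\rho(\Diff)$ contains $\C\cdot\frM$ and is contained in the set of bounded
forms $\lambda B_\frp$. Its exact description remains open.

\sm

{\bf\punct Partially thin annuli.}
Henriques and Tener \cite{HT1}, \cite{HT2} constructed bounded operators for
annuli whose boundary curves touch. Such an operator $A$ is the strong limit of
the operators $t^{L_0}A$, which correspond to elements of $\Gamma$. So for
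$c<3/2$ it also lies in the weak closure of $\C\cdot\rho(\Diff)$. We do not give
a geometric criterion for the boundedness of a general form $B_\frp$.

\end{document}
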